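\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stability of eventually positive semigroups]{Stability of Eventually Positive Semigroups:\\ Variable Exponents and Weak Eventual Positivity}
\author{Claude}
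\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold proved that $\omega_0(T)=s(A)$ for individually eventually positive $C_0$-semigroups on $L^p$. We extend this theorem to finite direct sums of $L^p$-spaces with different exponents and AM-spaces. On a non-atomic variable Lebesgue space with bounded exponent, the theorem holds if and only if the exponent takes finitely many values. We also determine what remains true if only the scalar functions $\ip{T_tf}{\varphi}$, with $f,\varphi\ge0$, are eventually positive. The equality then persists for $p\in\{1,2,\infty\}$ and fails for every other $p$. For those $p$, the spectral bound still controls the averages of the semigroup over intervals of length $h$, up to a factor $(\log(e/h))^{\max\{1/p,1/p'\}}$. This exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $(T_t)_{t\ge0}$, generated by $A$, on a complex Banach lattice $E$. It is \emph{individually eventually positive} if the orbit of each $f\in E_+$ lies in $E_+$ from some time on. It is \emph{weakly eventually positive} if for all $f\in E_+$ and $\varphi\in E'_+$ there is $t_{f,\varphi}\ge0$ with
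\[
\ip{T_tf}{\varphi}\ge0\qquad(t\ge t_{f,\varphi}).
\]
The first notion comes from \cite{DGK}. It implies the second, which Gl\"uck introduced for powers of an operator in \cite{Glueck}.

The equality $\omega_0(T)=s(A)$ on $L^p$ is due to Weis \cite{Weis95,Weis98} for positive semigroups (see also \cite{MS}), to Vogt \cite{Vogt} for uniformly eventually positive semigroups, and to Arnold \cite[Theorem 1.1]{Arnold} for individually eventually positive semigroups. In the individual case, $p=1,2$ and AM-spaces had been treated in \cite{DGK,AG22}. Related recent work gives growth rates under the Kreiss condition \cite{ArnoldKreiss} and extends Weis's theorem to noncommutative $L^p$-spaces \cite{CLR}. On general Banach lattices the equality fails even for positive semigroups \cite{GVW}, and it already fails on $L^p\cap L^q$ \cite[Example 5.1.11]{ABHN}. For positive semigroups on $p$-convex and $q$-concave lattices, such as $L^p\oplus L^q$, Rozendaal and Veraar \cite[Theorem 5.8]{RV} obtain stability with a loss of $1/p-1/q$ derivatives.

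The proof in \cite{Arnold} uses that one exponent describes the whole space, and that orbits actually enter the positive cone. We examine both requirements. Our main theorem contains Arnold's as the case $m=1$ of \ref{itInd}.

\begin{thm}\label{thmMain}
Let the Banach lattice $E$ be a direct sum of bands $E_1,\dots,E_m$, where each $E_j$ is either an $L^{p_j}$-space with $1\le p_j<\infty$, or an AM-space, in which case we put $p_j=\infty$. Let $(T_t)_{t\ge0}$ be a $C_0$-semigroup on $E$ with generator $A$. Assume that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{itInd} $T$ is individually eventually positive, or
\item\label{itWeak} $T$ is weakly eventually positive and $p_j\in\{1,2,\infty\}$ for all $j$.
\end{enumerate}
Then $\omega_0(T)=s(A)$.
\end{thm}

The bands need not be invariant under $T$. We are not aware of this result even for positive semigroups on $L^p\oplus L^q$. The next theorem settles the weak case for the remaining exponents.

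\begin{thm}\label{thmWeak}
Let $1<p<\infty$, $p\ne2$, and put $\beta_p:=\max\{1/p,1/p'\}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $T$ be a weakly eventually positive $C_0$-semigroup on $L^p(\Omega,\mu)$ with generator $A$. For every $\lambda>s(A)$ there is $C\ge0$ such that
\begin{equation}\label{eqLog}
\norm{\frac1h\int_t^{t+h}T_s\,ds}\le Ce^{\lambda t}\Big(\log\frac eh\Big)^{\beta_p}
\qquad(t\ge0,\ 0<h\le1).
\end{equation}
\item If $\mu$ is $\sigma$-finite and $L^p(\Omega,\mu)$ is infinite-dimensional, there is such a semigroup with
\[
s(A)=\tfrac12,\qquad\omega_0(T)=1,
\]
for which the conclusion of {\upshape(a)} becomes false when $\beta_p$ is replaced by any smaller number.
\end{enumerate}
\end{thm}

Finiteness of the sum in Theorem \ref{thmMain} is also necessary, in the following sense.

\begin{thm}\label{thmVar}
Let $\mu$ be $\sigma$-finite and non-atomic, and let $p\colon\Omega\to[1,\infty)$ be bounded and measurable. The following are equivalent.
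\begin{enumerate}[label=\upshape(\roman*)]
\item $\omega_0(T)=s(A)$ for all individually eventually positive $C_0$-semigroups on $L^{p(\cdot)}(\Omega,\mu)$.
\item $\omega_0(T)=s(A)$ for all positive $C_0$-semigroups on $L^{p(\cdot)}(\Omega,\mu)$.
\item The essential range of $p$ is finite.
\end{enumerate}
The equality holds for all weakly eventually positive $C_0$-semigroups on $L^{p(\cdot)}(\Omega,\mu)$ if and only if $p\in\{1,2\}$ almost everywhere.
\end{thm}

The idea behind Theorem \ref{thmMain} is that a convolution estimate in the spirit of \cite{Weis98} controls the passage of an orbit from $E_j$ to $E_k$ whenever $p_k\le p_j$. It says nothing about passages to a larger exponent, but these cannot occur $m$ times in a row. This yields
\[
m\,\omega_0(T)\le s(A)+(m-1)\,\omega_0(T).
\]
Under weak eventual positivity the pointwise domination behind the convolution estimate is no longer available. We replace it by an average over stable random variables, whose moments produce the logarithm in \eqref{eqLog}.

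\subsection*{Notation and terminology}
We write $s(A)$ for the supremum of the real parts of the spectral values of $A$, and put $\omega_0(T):=\lim_{t\to\infty}t^{-1}\log\norm{T_t}$ and $R(z,A):=(z-A)^{-1}$. Always $s(A)\le\omega_0(T)$. Integrals of operators are taken in the strong sense, dual pairings are bilinear, and $r'$ is the exponent conjugate to $r$. Constants $C,c>0$ may change from line to line.

The real part of $E$ is $E_\R$, and $f^\pm$ are the positive and negative parts of $f\in E_\R$. For finite families $x_i\in E_\R$, $y_i\in E'_\R$ and $1\le r\le\infty$ we use the standard relations
\begin{align}
\Big(\sum_i|x_i|^r\Big)^{1/r}&=\sup\Big\{\sum_ic_ix_i:\ c_i\in\R,\ \norm{c}_{r'}\le1\Big\},\label{eqSup}\\
\sum_i|\ip{x_i}{y_i}|&\le\Big\langle\Big(\sum_i|x_i|^r\Big)^{1/r},\Big(\sum_i|y_i|^{r'}\Big)^{1/r'}\Big\rangle;\label{eqHolder}
\end{align}
see \cite[Section 1.d]{LT}. A \emph{step function} is constant on each of finitely many non-degenerate intervals partitioning $[0,1]$. For a lattice-valued step function $x$ we put
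\[
[x]_r:=\Big(\int_0^1|x(v)|^r\,dv\Big)^{1/r},\qquad\norm{x}_\infty:=\sup_v\norm{x(v)}.
\]
The integral is a finite sum, and a maximum is meant if $r=\infty$. Minkowski's inequality gives
\begin{equation}\label{eqConvex}
\norm{[x]_r}\le\norm{x}_\infty
\end{equation}
if the lattice is an $L^p$-space with $p\ge r$ or an AM-space.

Finally, $L^{p(\cdot)}(\Omega,\mu)$ has the modular $\varrho(f):=\int|f|^{p(\cdot)}d\mu$ and the norm $\inf\{a>0:\varrho(f/a)\le1\}$.

\subsection*{Organization of the paper}
Section \ref{secUnif} contains a uniformisation principle and the resulting convolution estimate. Theorems \ref{thmMain} and \ref{thmWeak}(a) are proved in Section \ref{secProof}. The examples needed for Theorems \ref{thmWeak}(b) and \ref{thmVar} are built in Section \ref{secSharp}.

\section{A uniformisation principle for weak eventual positivity}\label{secUnif}

In this section, $T$ is a weakly eventually positive $C_0$-semigroup on an arbitrary Banach lattice $E$. Baire's theorem was used to make eventual properties uniform by Arora and Gl\"uck \cite{AG24} and by Arnold \cite{Arnold}, through operator ranges. We apply it directly to the positive cones.

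\begin{lemma}\label{lemBaire}
There exist $\tau\ge0$, $g\in E_+$ and $\gamma\in E'_+$ such that, for $t\ge\tau$, the operator $T_t$ is real and
\begin{equation}\label{eqDom}
|\ip{T_tx}{y}|\le\ip{T_t(F+ag)}{G+b\gamma}
\end{equation}
whenever $x\in E_\R$, $y\in E'_\R$, $|x|\le F$, $|y|\le G$, $a\ge\norm F$ and $b\ge\norm G$. If $T$ is individually eventually positive, one can take $\gamma=0$.
\end{lemma}

\begin{proof}
The closed sets
\[
\Gamma_n:=\{(f,\varphi)\in E_+\times E'_+:\ \ip{T_tf}{\varphi}\ge0\text{ for all }t\ge n\}
\]
cover the complete metric space $E_+\times E'_+$. So some $\Gamma_\tau$ has a relative interior point $(g,\gamma)$. After multiplying this point by a large scalar, we have
\begin{equation}\label{eqBall}
(g+f,\gamma+\varphi)\in\Gamma_\tau\qquad(f,\varphi\ge0,\ \norm f\le2,\ \norm\varphi\le2).
\end{equation}
In the individual case, the same argument for the sets $\{f\in E_+:T_tf\ge0\text{ for }t\ge n\}$ gives \eqref{eqBall} with $\gamma=0$.

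Let $t\ge\tau$. For $f,\varphi$ as in \eqref{eqBall}, bilinearity expresses $\ip{T_tf}{\varphi}$ as a signed sum of four non-negative numbers. Hence $T_t$ is real. If $ab=0$, both sides of \eqref{eqDom} vanish. Otherwise \eqref{eqBall} gives
\[
\ip{T_t(F+ag+\epsilon x)}{G+b\gamma+\epsilon'y}\ge0\qquad(\epsilon,\epsilon'=\pm1).
\]
Adding the inequalities for $(\epsilon,\epsilon')$ and $(-\epsilon,-\epsilon')$ yields \eqref{eqDom}.
\end{proof}

The next lemma is the scalar counterpart of \cite[Proposition 7.1]{DGK}.

\begin{lemma}\label{lemLandau}
For $\lambda>s(A)$ there is $C\ge0$ such that
\[
\int_0^\infty e^{-\lambda t}|\ip{T_tf}{\varphi}|\,dt\le C\norm f\norm\varphi\qquad(f\in E,\ \varphi\in E').
\]
\end{lemma}

\begin{proof}
Let $f,\varphi\ge0$. The Laplace transform of the non-negative function $\one_{[t_{f,\varphi},\infty)}(t)\ip{T_tf}{\varphi}$ differs from $\ip{R(z,A)f}{\varphi}$ by an entire function, so it extends holomorphically to $\re z>s(A)$. By the Pringsheim--Landau theorem \cite[Theorem 1.5.3]{ABHN}, the abscissa of convergence of the Laplace transform of a non-negative function, if finite, is a singular point. Hence this abscissa is at most $s(A)$.

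By linearity, $(f,\varphi)\mapsto e^{-\lambda\,\cdot}\ip{T_\cdot f}{\varphi}$ maps $E\times E'$ into $L^1(0,\infty)$. This bilinear map is separately continuous by the closed graph theorem, and therefore bounded.
\end{proof}

For $1<r\le2$, let $\xi$ be a symmetric $r$-stable random variable, $\Ex e^{iu\xi}=e^{-|u|^r}$. The number
\[
\kappa_{p,r}:=(\Ex|\xi|^p)^{1/p}/\Ex|\xi|\ge1
\]
is finite if $1\le p<r$ or $p=r=2$. For $1\le p<r$, the identity $|z|^p=c_p\int_0^\infty(1-\cos uz)u^{-1-p}du$ gives
\[
\Ex|\xi|^p=c_p\int_0^\infty(1-e^{-u^r})\frac{du}{u^{1+p}}\le c_p\Big(\frac1{r-p}+\frac1p\Big),
\qquad\Ex|\xi|\ge c_1(1-e^{-1}).
\]
Thus
\begin{equation}\label{eqKappa}
\kappa_{p,r}\le C_p(r-p)^{-1/p}\qquad(1\le p<r\le2).
\end{equation}
Using stable variables to obtain $\ell^r$-valued inequalities is a classical device of Marcinkiewicz and Zygmund \cite{MZ}.

For $t\ge1$ and $x\colon[0,1]\to E$ continuous or a step function, set
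\[
(\mathcal K_tx)(s):=\int_0^1T_{t+s-v}\,x(v)\,dv\qquad(0\le s\le1).
\]
Case (i) below is a form of the duality argument of \cite{MS,Vogt,Arnold}.

\begin{prop}\label{propConv}
Let $\lambda>s(A)$. There is $C\ge0$, depending only on $T$ and $\lambda$, such that
\begin{equation}\label{eqConv}
\Big|\int_0^1\ip{(\mathcal K_tx)(s)}{y(s)}\,ds\Big|\le Ce^{\lambda t}ab\qquad(t\ge\tau+1)
\end{equation}
for step functions $x\colon[0,1]\to E_\R$ and $y\colon[0,1]\to E'_\R$ in each of the following cases.
\begin{enumerate}[label=\upshape(\roman*)]
\item $T$ is individually eventually positive, $1\le r\le\infty$, $a=\norm{[x]_r}$ and $b=\norm{[y]_{r'}}$.
\item $r=1$, $a=\norm x_\infty$ and $b=\norm{[y]_\infty}$.
\item $r=\infty$, $a=\norm{[x]_\infty}$ and $b=\norm y_\infty$.
\item $x$ takes values in a band which is an $L^p$-space, $1\le p<r\le2$ or $p=r=2$, $a=\kappa_{p,r}\norm{[x]_r}$ and $b=\norm{[y]_{r'}}$.
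\end{enumerate}
\end{prop}

\begin{proof}
Put $F:=[x]_r$ and $G:=[y]_{r'}$. In all cases $\norm F\le a$ and $\norm G\le b$. Extend $x,y$ by zero to $\R$. The integral in \eqref{eqConv} equals
\[
\int_{-1}^1\int_\R\ip{T_{t+u}x(v)}{y(v+u)}\,dv\,du.
\]
We claim that, for $s\ge\tau$ and $u\in\R$,
\begin{equation}\label{eqClaim}
\Big|\int_\R\ip{T_sx(v)}{y(v+u)}\,dv\Big|\le\ip{T_s(F+ag)}{G+b\gamma}.
\end{equation}
Since $F+ag$ and $G+b\gamma$ do not depend on $u$, Lemma \ref{lemLandau} then gives \eqref{eqConv}.

Cover the supports of $x$ and $y(\cdot+u)$, up to a finite set, by finitely many disjoint bounded open intervals on which both are constant. Let $l_i$ be their lengths. Let $x_i$ and $y_i$ be the corresponding values, multiplied by $l_i^{1/r}$ and $l_i^{1/r'}$ respectively. Then the integral in \eqref{eqClaim} is $\sum_i\ip{T_sx_i}{y_i}$, and
\[
F=\Big(\sum_i|x_i|^r\Big)^{1/r},\qquad G=\Big(\sum_i|y_i|^{r'}\Big)^{1/r'}.
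\]

(i) For real $c$ with $\norm c_{r'}\le1$ we have $|\sum c_ix_i|\le F$. Lemma \ref{lemBaire} with $\gamma=0$, tested on positive functionals, gives $\sum c_iT_sx_i\le T_s(F+ag)$. Now \eqref{eqSup} and \eqref{eqHolder} yield \eqref{eqClaim}.

(ii) Here $\sum\norm{x_i}\le a$ and $|y_i|\le G$. Choose $a_i\ge\norm{x_i}$ with $\sum a_i=a$, and sum the inequalities $|\ip{T_sx_i}{y_i}|\le\ip{T_s(|x_i|+a_ig)}{G+b\gamma}$.

(iii) Exchange the roles of $x$ and $y$ in (ii).

(iv) Let $\xi_i$ be independent copies of $\xi$, and put $X:=\sum\xi_ix_i/\Ex|\xi|$. For real scalars $c_i$, the sum $\sum c_i\xi_i$ has the law of $\norm c_r\xi$. Therefore
\[
\Ex|X|=F,\qquad\Ex|T_sX|=\Big(\sum_i|T_sx_i|^r\Big)^{1/r},\qquad\Ex\norm X\le(\Ex\norm X^p)^{1/p}=a.
\]
The first two identities can be checked pointwise in a principal ideal represented as a space of continuous functions. The last one follows from Fubini's theorem. Apply \eqref{eqDom} to $X$, with $|X|$ in place of $F$ and $\tilde a:=\norm X+a-\Ex\norm X$ in place of $a$. Taking the supremum over all real functionals of modulus at most $G$, we get
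\[
\ip{|T_sX|}{G}\le\ip{T_s(|X|+\tilde ag)}{G+b\gamma}.
\]
Taking expectations and using \eqref{eqHolder} proves \eqref{eqClaim}.
\end{proof}

\section{Proof of the main theorem and of the logarithmic estimate}\label{secProof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We may assume $\omega_0(T)>-\infty$. Fix $\lambda>s(A)$ and $\omega>\omega_0(T)$, and let $P_j$ be the band projection onto $E_j$. We first show that, if $p_k\le p_j$, then
\begin{equation}\label{eqGood}
\int_0^1\norm{P_k(\mathcal K_tx)(s)}\,ds\le Ce^{\lambda t}\norm x_\infty
\qquad(t\ge\tau+1,\ x\in C([0,1];E_j)).
\end{equation}
By splitting into real and imaginary parts and approximating uniformly, it suffices to treat real step functions $x$. The left-hand side is then the supremum of the left-hand side of \eqref{eqConv} over real step functions $y$ with values in the unit ball of the band $P_k'E'\cong E_k'$. For $p_k\le r\le p_j$, inequality \eqref{eqConvex} in $E_j$ and in $E_k'$ gives
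\[
\norm{[x]_r}\le\norm x_\infty,\qquad\norm{[y]_{r'}}\le1.
\]
Under assumption \ref{itInd}, we obtain \eqref{eqGood} from case (i) of Proposition \ref{propConv}. Under assumption \ref{itWeak}, we have $p_k=1$, or $p_j=\infty$, or $p_j=p_k=2$, and we use case (ii), (iii) or (iv) respectively.

Let $t\ge\tau+1$ and $f\in E$. For all $s_0,\dots,s_m\in[0,1]$,
\[
T_{mt+1}=T_{1-s_m}T_{t+s_m-s_{m-1}}\cdots T_{t+s_1-s_0}T_{s_0}.
\]
Insert $I=\sum_jP_j$ between consecutive factors and integrate. This writes $T_{mt+1}f$ as the sum, over $(j_0,\dots,j_m)\in\{1,\dots,m\}^{m+1}$, of the vectors
\begin{equation}\label{eqWord}
\int_{[0,1]^{m+1}}T_{1-s_m}P_{j_m}T_{t+s_m-s_{m-1}}P_{j_{m-1}}\cdots P_{j_1}T_{t+s_1-s_0}P_{j_0}T_{s_0}f\,ds_0\cdots ds_m.
\end{equation}
The $m+1$ numbers $p_{j_0},\dots,p_{j_m}$ cannot be strictly increasing. Choose $i\in\{1,\dots,m\}$ with $p_{j_i}\le p_{j_{i-1}}$, and freeze all variables except $s_{i-1}$ and $s_i$. The integrand has the form
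\[
B(s_i)\,P_{j_i}T_{t+s_i-s_{i-1}}\,x(s_{i-1}),
\]
where $x\in C([0,1];E_{j_{i-1}})$ and
\[
\norm x_\infty\le Ce^{(i-1)\omega t}\norm f,\qquad\norm{B(s_i)}\le Ce^{(m-i)\omega t}.
\]
Integrating first in $s_{i-1}$ and applying \eqref{eqGood}, we bound the norm of \eqref{eqWord} by $Ce^{(\lambda+(m-1)\omega)t}\norm f$. Hence
\[
\norm{T_{mt+1}}\le Ce^{(\lambda+(m-1)\omega)t}\qquad(t\ge\tau+1),
\]
and so $m\,\omega_0(T)\le\lambda+(m-1)\omega$. Letting $\omega\downarrow\omega_0(T)$ and then $\lambda\downarrow s(A)$ gives $\omega_0(T)\le s(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWeak}{\upshape(a)}]
The adjoint semigroup on $L^{p'}$ is strongly continuous and weakly eventually positive, with the same spectral bound. We may therefore assume $1<p<2$, so that $\beta_p=1/p$. Put
\[
\mathcal M_h:=\frac1h\int_0^hT_s\,ds,\qquad\ell:=\log\frac eh,\qquad r:=p+\frac{2-p}{\ell}\in(p,2].
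\]
Then $h^{1/r-1/p}\le e$, and $\kappa_{p,r}\le C\ell^{1/p}$ by \eqref{eqKappa}.

Let $f\in L^p$, $x(v):=T_v\mathcal M_hf$ and $n:=\lceil1/h\rceil\le2/h$. For $0\le i<n$ and $v\in[ih,(i+1)h]$,
\[
|x(v)|\le w_i:=\frac1h\int_{ih}^{(i+2)h}|T_sf|\,ds,\qquad\norm{w_i}_p\le C\norm f_p.
\]
On $[0,1]$, the real and imaginary parts of $x$ are uniform limits of real step functions $\tilde x$ with $|\tilde x(v)|\le w_i$ for almost every $v$ in the $i$-th of these intervals. Since $r\ge p$, they satisfy
\[
\norm{[\tilde x]_r}_p\le h^{1/r}\Big\Vert\Big(\sum_{i<n}w_i^p\Big)^{1/p}\Big\Vert_p\le Ch^{1/r}n^{1/p}\norm f_p\le C\norm f_p.
\]
Since $r'\le p'$, we also have $\norm{[y]_{r'}}_{p'}\le\norm y_\infty$ for step functions $y$ with values in $L^{p'}$. Now $(\mathcal K_tx)(s)=T_{t+s}\mathcal M_hf$, so case (iv) of Proposition \ref{propConv} gives
\[
\norm{T_{t+1}\mathcal M_hf}_p\le C\int_0^1\norm{T_{t+s}\mathcal M_hf}_p\,ds\le Ce^{\lambda t}\ell^{1/p}\norm f_p\qquad(t\ge\tau+1).
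\]
This is \eqref{eqLog} for $t\ge\tau+2$. Local boundedness of $T$ covers the remaining times.
\end{proof}

\begin{remark}
In Theorem \ref{thmWeak}(a), any H\"older regularity of the orbit restores the spectral rate. Suppose that $\norm{T_hf-f}=O(h^\alpha)$ as $h\downarrow0$, for some $\alpha>0$. Write $T_tf=T_t\mathcal M_hf+T_t(f-\mathcal M_hf)$ and take $h=e^{-ct}$ with $c$ large. Then \eqref{eqLog} shows that $\norm{T_tf}=O(e^{\lambda t})$ for every $\lambda>s(A)$.
\end{remark}

\section{Sharpness}\label{secSharp}

Both examples are direct sums of longer and longer nilpotent shifts combined with a fast motion, as in Zabczyk's example \cite{Zab}. As in \cite{GVW}, the fast motion is a kind of translation, whose resolvent is small between two different norms. We use a random walk on a cycle.

Let $M\ge3$ be an integer, $N:=M^3$ and $K:=M^2$. On $\CC^{\Z_N}$ put $(\sigma c)_i:=c_{i-1}$ and $\Delta:=N(\sigma-I)$. Consider the subsets $\Lambda:=\{1,\dots,K\}$ and $\Lambda^*:=\{1-K,\dots,2K\}$ of $\Z_N$.

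\begin{lemma}\label{lemCycle}
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\re z>0$ and $1\le r_1\le r_2<\infty$, then
\[
\norm{R(z,\Delta)}_{\ell^{r_1}\to\ell^{r_2}}\le C_zN^{1/r_2-1/r_1},\qquad C_z:=1+1/\re z.
\]
\item If $t\ge0$ is an integer, $2(t+2)\le M$ and $t\le s\le t+1/N$, then $\ip{e^{s\Delta}\one_\Lambda}{\one_{\Lambda^*}}\ge K/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\rho:=N/(N+z)$. Then $|\rho|^N\le(1+\re z)^{-1}$ and
\[
R(z,\Delta)=\frac1{(N+z)(1-\rho^N)}\sum_{i=0}^{N-1}\rho^i\sigma^i.
\]
All entries of this matrix have modulus at most $C_z/N$, and H\"older's inequality gives the claim.

(b) We have $e^{s\Delta}=\Ex\,\sigma^Z$, where $Z$ is Poisson distributed with mean $Ns$. As $\Ex(Z-Nt)^2\le N(t+2)$, the event $|Z-Nt|>K$ has probability at most $(t+2)/M\le1/2$. Outside this event, $\sigma^Z\one_\Lambda=\sigma^{Z-Nt}\one_\Lambda$ is supported in $\Lambda^*$.
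\end{proof}

\subsection{Weak eventual positivity}
Let $1<p<2$ and $\theta:=1/p-1/2=1/2-1/p'$. We construct operators on $L^p$ which are almost positive and behave like the inclusion $\ell^p\subseteq\ell^2$. Following Rosenthal \cite{Ros}, we use complemented spans of independent random variables. Almost positivity comes from spreading their distribution over many scales.

For integers $m,L\ge1$, let $\zeta$ take the value $(2^i/L)^{1/p}$ with probability $2^{-i}$ for $m<i\le m+L$, and the value $0$ otherwise. Put $\eta:=\zeta^{p-1}$. Then $\Ex\zeta^p=\Ex\eta^{p'}=\Ex\zeta\eta=1$, and $\zeta\ne0$ has probability less than $2^{-m}$. Direct summation and H\"older's inequality give
\[
\norm\zeta_2\le2^{\theta(m+L)},\qquad\norm\eta_2\le2^{-\theta m},\qquad\nu:=1-\Ex\zeta\,\Ex\eta\in[\tfrac12,1].
\]
Let $(\zeta_i,\eta_i)_{i\in\Z_N}$ be independent copies of $(\zeta,\eta)$ on the product probability space $\Pi$ with $(L+1)^N$ points. For $c,d\in\CC^{\Z_N}$ define
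\[
Uc:=\sum_ic_i(\zeta_i-\Ex\zeta)\in L^p(\Pi),\qquad Wd:=\frac1\nu\sum_id_i(\eta_i-\Ex\eta)\in L^{p'}(\Pi).
\]
Let $V:=W'\colon L^p(\Pi)\to\CC^{\Z_N}$. By independence, $VU=I$.

\begin{lemma}\label{lemProb}
The following hold with constants depending only on $p$.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\norm{Uc}_p\le C\norm c_p$ and $\norm{Uc}_p\le2^{\theta(m+L)}\norm c_2$.
\item $\norm{(Uc)^-}_p\le CL^{-1/p}\norm c_p$ if $c\ge0$.
\item $\norm{Wd}_{p'}\le C\max\{\norm d_{p'},2^{-\theta m}\norm d_2\}$.
\item For $f\in L^p(\Pi)$ one can write $Vf=c'+c''$ with $\norm{c'}_p\le C\norm f_p$ and $\norm{c''}_2\le C2^{-\theta m}\norm f_p$. If $f\ge0$, one can take $c'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For independent centred real random variables $Y_i$, the inequalities of von Bahr--Esseen \cite{vBE} and Rosenthal \cite[Theorem 3]{Ros} state that
\[
\Big\Vert\sum Y_i\Big\Vert_p^p\le2\sum\norm{Y_i}_p^p,\qquad
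\Big\Vert\sum Y_i\Big\Vert_{p'}\le C\max_{r\in\{2,p'\}}\Big(\sum\norm{Y_i}_r^r\Big)^{1/r}.
\]
These give the first estimate in (a), and (c). The second estimate in (a) follows from $\norm{Uc}_p\le\norm{Uc}_2$ and orthogonality.

Since $e^{-u}\le1-u+\min\{u,u^2\}$ for $u\ge0$, every bounded random variable $Y\ge0$ satisfies
\begin{equation}\label{eqLaplace}
\Ex e^{-(Y-\Ex Y)}\le\exp\big(\Ex\min\{Y,Y^2\}\big).
\end{equation}
For $s>0$ put $u_i:=s(2^i/L)^{1/p}$. Summing two geometric series, we find
\[
\Ex\min\{s\zeta,s^2\zeta^2\}\le\frac{s^p}L\sum_{i\in\Z}\min\{u_i^{1-p},u_i^{2-p}\}\le\frac{Cs^p}L.
\]
If $c\ge0$ and $\norm c_p^p=L$, then \eqref{eqLaplace} and independence give $\Ex e^{-Uc}\le C$. Hence $\norm{(Uc)^-}_p\le C$, and (b) follows by homogeneity. In the same way, $\Ex e^{-Wd}\le\exp(4\norm\eta_2^2\norm d_2^2)$ for $d\ge0$, so
\begin{equation}\label{eqWneg}
\norm{(Wd)^-}_{p'}\le C2^{-\theta m}\norm d_2\qquad(d\ge0).
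\end{equation}

The first assertion of (d) is the dual form of (c). Let $f\ge0$ and $c:=Vf$. Then
\[
\norm{c^-}_2^2=-\ip{f}{W(c^-)}\le\norm f_p\norm{(W(c^-))^-}_{p'},
\]
and \eqref{eqWneg} gives $\norm{c^-}_2\le C2^{-\theta m}\norm f_p$. Replace $c'$ by $c^+\wedge|c'|$. The new remainder has modulus at most $|c''|+c^-$, which proves (d).
\end{proof}

\begin{prop}\label{propModel}
Let $1<p<\infty$, $p\ne2$. There is a real $C_0$-semigroup $(H_t)_{t\ge0}$ on $\ell^p$ with the following properties.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Its generator has spectral bound at most $0$, and $\norm{H_t}\le Ce^t$.
\item $\ip{H_tf}{\varphi}\ge-\varepsilon(t)e^{t/2}\norm f\norm\varphi$ for all $f,\varphi\ge0$, where $\varepsilon(t)\to0$ as $t\to\infty$.
\item There are strictly positive $u\in\ell^p$ and $\psi\in\ell^{p'}$ with $H_tu=u$ and $H_t'\psi=\psi$ for all $t$.
\item There are $h_n\in(0,1]$ with $\log(e/h_n)\le Cn^32^{n/\beta_p}$ and
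\[
\norm{\frac1{h_n}\int_t^{t+h_n}H_s\,ds}\ge c\,\frac{t^n}{n!}\qquad(n\ge1,\ t\in\{n,2n\}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
All four properties pass to the adjoint semigroup, so we assume $p<2$. For $n\ge1$ and $0\le k\le n$ put
\[
L=L_n:=\lceil(n2^n)^p\rceil\ge3,\qquad M:=2^{2nL},\qquad m_k:=(6n-2k)L.
\]
We mostly suppress the index $n$. Note that $N=2^{m_0}$, $K=2^{m_n}$ and $M\ge2(2n+2)$. Let $\Pi_{n,k},U_k,W_k,V_k$ be the above objects for the parameters $m_k,L,N$.

If $k>l$, then $m_k+L\le m_l-L$ and $N\ge2^{m_l}$. Decompose $V_lf$ as in Lemma \ref{lemProb}(d). Parts (a) and (b) of that lemma and Lemma \ref{lemCycle}(a) give
\begin{align}
\norm{U_kV_l}&\le C(1+2^{-\theta L})\le C,\label{eqE1}\\
\norm{(U_kV_lf)^-}_p&\le C(L^{-1/p}+2^{-\theta L})\norm f_p\le\frac C{n2^n}\norm f_p\qquad(f\ge0),\label{eqE2}\\
\norm{U_kR(z,\Delta)V_l}&\le CC_z2^{\theta(m_k+L)}(N^{-\theta}+2^{-\theta m_l})\le CC_z2^{-\theta L}\qquad(\re z>0).\label{eqE3}
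\end{align}

Let $X_n$ be the $\ell^p$-sum of the spaces $L^p(\Pi_{n,k})$, $0\le k\le n$, and let $X$ be the $\ell^p$-sum of the $X_n$. Each $\Pi_{n,k}$ is finite, so $X$ is lattice isometric to $\ell^p$. Cyclic permutation of the coordinates of $\Pi_{n,k}$ induces a lattice isometry $\pi$ with $\pi U_k=U_k\sigma$ and $V_k\pi=\sigma V_k$. Let $D$ be the direct sum of the operators $N(\pi-I)$. It generates a positive contractive $C_0$-semigroup on $X$.

Let $S$ act as $U_{k+1}V_k\colon L^p(\Pi_{n,k})\to L^p(\Pi_{n,k+1})$ for $k<n$, and as $0$ on $L^p(\Pi_{n,n})$. For $d\ge1$, the power $S^d$ acts as $U_{k+d}V_k$ if $k+d\le n$, and as $0$ otherwise. By \eqref{eqE1}, $S$ is power bounded. It commutes with $e^{tD}$, so
\[
H_t:=e^{tD}e^{tS}
\]
is a real $C_0$-semigroup with generator $D+S$, and $\norm{H_t}\le Ce^t$.

(1) Let $\re z>0$. The restriction of $SR(z,D)$ to $X_n$ is nilpotent, and its norm tends to $0$ as $n\to\infty$ by \eqref{eqE3}. Hence $I-SR(z,D)$ is invertible, and so is $z-D-S=(I-SR(z,D))(z-D)$.

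(2) For $0\le f\in X_n$, estimate \eqref{eqE2} gives
\[
\norm{(H_tf)^-}\le\frac C{n2^n}\sum_{d=1}^n\frac{t^d}{d!}\norm f\le\frac Cn\sum_{d=1}^n\frac{(t/2)^d}{d!}\norm f.
\]
So we may take $\varepsilon(t):=C\sup_nn^{-1}e^{-t/2}\sum_{d=1}^n(t/2)^d/d!$. The $n$-th term of this supremum is at most $1/n$ and tends to $0$ as $t\to\infty$. Thus $\varepsilon(t)\to0$.

(3) Take $u\in X$ and $\psi\in X'$ equal to a positive constant on each $\Pi_{n,k}$. They are fixed by $e^{tD}$ and by its adjoint, respectively. Moreover $Su=0$ and $S'\psi=0$, because the ranges of $W_k$ and $U_k$ consist of centred variables.

(4) Put $h_n:=1/N$. Then $\log(e/h_n)\le CnL_n\le Cn^32^{np}$. Let $f:=U_0\one_\Lambda\in L^p(\Pi_{n,0})$ and $\varphi:=W_n\one_{\Lambda^*}\in L^{p'}(\Pi_{n,n})$. Since $2^{m_n}=K$, Lemma \ref{lemProb} gives $\norm f\le CK^{1/p}$ and $\norm\varphi\le CK^{1/p'}$. For $t\in\{n,2n\}$ and $t\le s\le t+h_n$, Lemma \ref{lemCycle}(b) yields
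\[
\ip{H_sf}{\varphi}=\frac{s^n}{n!}\ip{e^{s\Delta}\one_\Lambda}{\one_{\Lambda^*}}\ge\frac{t^n}{n!}\cdot\frac K2.
\]
Averaging over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWeak}{\upshape(b)}]
For later use, we work on $E=L^p(\Omega,\mu)\oplus E_0$, where $E_0$ is $\{0\}$ or a finite sum of Lebesgue spaces with finite exponents over $\sigma$-finite measures.

Partition $\Omega$ into infinitely many sets of finite positive measure. Their normalised indicator functions and the corresponding averages define positive operators $J\colon\ell^p\to E$ and $Q\colon E\to\ell^p$ with $QJ=I$ and $QE_0=\{0\}$. The real semigroup
\[
\widetilde H_t:=JH_tQ+I-JQ
\]
inherits (1), (2) and (4) from Proposition \ref{propModel}. Add to $Ju$ and $Q'\psi$ almost everywhere positive functions in $E_0$ and $E_0'$. This gives almost everywhere positive $\tilde u\in E$ and $\tilde\psi\in E'$, fixed by $\widetilde H_t$ and $\widetilde H_t'$. We normalise so that $\ip{\tilde u}{\tilde\psi}=1$.

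The projection $Pf:=\ip{f}{\tilde\psi}\tilde u$ satisfies $P\widetilde H_t=\widetilde H_tP=P$. Hence
\[
T_t:=\widetilde H_t(I-P)+e^{t/2}P=\widetilde H_t+(e^{t/2}-1)P
\]
is a real $C_0$-semigroup with $s(A)=1/2$ and $\omega_0(T)\le1$. For non-zero $f,\varphi\ge0$, property (2) gives
\[
\liminf_{t\to\infty}e^{-t/2}\ip{T_tf}{\varphi}\ge\ip{f}{\tilde\psi}\ip{\tilde u}{\varphi}>0,
\]
so $T$ is weakly eventually positive. By (4),
\[
\norm{\frac1{h_n}\int_t^{t+h_n}T_s\,ds}\ge c\,\frac{t^n}{n!}-Ce^{t/2}\qquad(t\in\{n,2n\}).
\]
For $t=n$, Stirling's formula shows that $\omega_0(T)\ge1$. For $t=2n$ and large $n$, the right-hand side is at least $c(2e)^n/\sqrt n$. Suppose that \eqref{eqLog} holds for all $\lambda>1/2$ with an exponent $\beta$, which we may assume non-negative. Taking $n$-th roots and letting $n\to\infty$, we obtain $2e\le e^{2\lambda}2^{\beta/\beta_p}$. Letting $\lambda\downarrow1/2$ gives $\beta\ge\beta_p$.
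\end{proof}

\subsection{Infinitely many exponents}

\begin{prop}\label{propVar}
In the setting of Theorem \ref{thmVar}, suppose that the essential range of $p$ is infinite. Then there is a positive $C_0$-semigroup on $L^{p(\cdot)}(\Omega,\mu)$ with $s(A)\le0$ and $\omega_0(T)\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1: a sequence space.} The essential range contains a strictly monotone sequence. We can therefore choose in it points $q_{n,k}$ ($n\ge1$, $0\le k\le n$) with pairwise disjoint neighbourhoods and $q_{n,0}<\dots<q_{n,n}$. Choose integers $M_n\ge2(n+2)$ such that
\[
\delta_n:=\max_{k<n}M_n^{1/q_{n,k+1}-1/q_{n,k}}\longrightarrow0.
\]
Use the notation of Lemma \ref{lemCycle} with $M=M_n$. Let $X$ be the variable exponent space of families $c=(c_{n,k})$, $c_{n,k}\in\CC^{\Z_{N_n}}$, with modular $\varrho(c):=\sum_{n,k}\norm{c_{n,k}}_{q_{n,k}}^{q_{n,k}}$. Finitely supported families are dense, since the exponents are bounded. Letting $e^{t\Delta_n}$ act on each $c_{n,k}$ thus defines a positive contractive $C_0$-semigroup $(e^{tD})$ on $X$. Put
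\[
(Sc)_{n,0}:=0,\qquad(Sc)_{n,k+1}:=K_n^{1/q_{n,k}-1/q_{n,k+1}}B_nc_{n,k},\qquad B_n:=\frac1{K_n}\sum_{i=0}^{K_n-1}\sigma^i.
\]

Suppose that an operator maps each component $(n,k)$ into the component $(n,k+1)$ with norm at most $\delta$, and annihilates the components $(n,n)$. Then it has norm at most $\delta$ on $X$, because $u^{q_{n,k+1}}\le u^{q_{n,k}}$ for $0\le u\le1$. By Young's convolution inequality, this gives $\norm S\le1$. For $\re z>0$, the components of $SR(z,D)$ in the $n$-th block have norm at most $C_z\delta_n$, by Lemma \ref{lemCycle}(a). So $SR(z,D)$ has norm at most $1/2$ on the band $\{n\ge n_0\}$ for large $n_0$, and it is nilpotent on the complementary band. As before, $s(D+S)\le0$.

The operator $D+S$ generates the positive semigroup $H_t:=e^{tD}e^{tS}$. Place $\one_\Lambda$ in the component $(n,0)$, where its norm is $K_n^{1/q_{n,0}}$. The component $(n,n)$ of its image under $H_n$ is
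\[
\frac{n^n}{n!}K_n^{1/q_{n,0}-1/q_{n,n}}\,B_n^ne^{n\Delta_n}\one_\Lambda.
\]
By Lemma \ref{lemCycle}(b), the positive vector $B_n^ne^{n\Delta_n}\one_\Lambda$ has mass at least $K_n/2$ on a set of at most $(n+3)K_n$ points. By H\"older's inequality, its $\ell^{q_{n,n}}$-norm is at least $K_n^{1/q_{n,n}}/(2n+6)$. Thus $\norm{H_n}\ge n^n/((2n+6)\,n!)$, and $\omega_0(H)\ge1$.

\emph{Step 2: embedding.} Enumerate the scalar coordinates of $X$ by $i\ge1$, and let $q_i$ be their exponents. As $\mu$ is non-atomic and $\sigma$-finite, there are disjoint sets $\Omega_i$ of measure $\mu_i\in(0,\infty)$ on which $|p-q_i|\le1/i$. Define positive maps, with $QJ=I$, by
\[
Jc:=\sum_ic_i\,\mu_i^{-1/p(\cdot)}\one_{\Omega_i},\qquad(Qf)_i:=\frac1{\mu_i}\int_{\Omega_i}\mu_i^{1/p(\cdot)}f\,d\mu.
\]
Distinguishing the cases $u\ge2^{-i}$ and $u<2^{-i}$, we see that
\begin{equation}\label{eqExp}
u^{r_1}\le2u^{r_2}+2^{-i}\qquad(0\le u\le1,\ r_1,r_2\ge1,\ |r_1-r_2|\le1/i).
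\end{equation}
Hence $\varrho(c)\le1$ implies $\varrho(Jc)\le3$, and $J$ is bounded.

Let $\varrho(f)\le1$. Put $r_i:=q_i+1/i$ and $u_i:=(\int_{\Omega_i}|f|^{p(\cdot)}d\mu)^{1/r_i}\le1$. If $u_i>0$, the function $w:=\mu_i^{1/p(\cdot)}|f|$ satisfies $w\le u_i+u_i^{1-r_i}w^{p(\cdot)}$ on $\Omega_i$. Averaging gives $|(Qf)_i|\le2u_i$, which also holds if $u_i=0$. By \eqref{eqExp}, $\sum_iu_i^{q_i}\le3$, so $Q$ is bounded.

\emph{Step 3: extension.} Let $Z_t$ be multiplication by $e^{-N_nt}$ on the sets $\Omega_i$ belonging to the $n$-th block, and by $1$ outside $\bigcup_i\Omega_i$. This is a positive contraction semigroup on $L^{p(\cdot)}$ which commutes with the projection $JQ$. It is strongly continuous because $p$ is bounded. The semigroup
\[
T_t:=JH_tQ+Z_t(I-JQ)
\]
is the direct sum of a copy of $H$ and a bounded $C_0$-semigroup. So $s(A)\le0$ and $\omega_0(T)\ge1$. On the $n$-th block we have $H_t\ge e^{tD}\ge e^{-N_nt}I$. Therefore $JH_tQ\ge Z_tJQ$, and $T_t\ge Z_t\ge0$.
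\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVar}]
If $p$ has finite essential range, its level sets decompose $L^{p(\cdot)}$ into finitely many bands with constant exponent. So (iii)$\Rightarrow$(i) follows from Theorem \ref{thmMain}\ref{itInd}. The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Proposition \ref{propVar}.

In the last assertion, sufficiency follows from Theorem \ref{thmMain}\ref{itWeak}. Conversely, assume the equality for all weakly eventually positive semigroups. Then (ii) holds, so the essential range is finite. If it contained a value other than $1$ and $2$, the corresponding band would be infinite-dimensional, and the proof of Theorem \ref{thmWeak}(b) would give a counterexample.
\end{proof}

We have not characterised all Banach lattices on which $\omega_0(T)=s(A)$ holds. Theorem \ref{thmVar} separates weak eventual positivity from positivity, but leaves the following question open.

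\begin{q}
Is there a Banach lattice on which $\omega_0(T)=s(A)$ holds for every positive $C_0$-semigroup, but fails for some individually eventually positive one?
\end{q}

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{Arnold} L. Arnold, \emph{Stability of individually eventually positive semigroups on $L^p$-spaces}, arXiv:2608.15038.

\bibitem{ArnoldKreiss} L. Arnold, \emph{Polynomial gaps below linear growth for Kreiss bounded semigroups and operators}, arXiv:2608.13397.

\bibitem{AG22} S. Arora and J. Gl\"uck, \emph{Stability of (eventually) positive semigroups on spaces of continuous functions}, arXiv:2110.04581.

\bibitem{AG24} S. Arora and J. Gl\"uck, \emph{Irreducibility of eventually positive semigroups}, arXiv:2307.04627.

\bibitem{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965), 299--303.

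\bibitem{CLR} C. Coine, M. Laforge and \'E. Ricard, \emph{Schur tests and estimates for positive semigroups on non commutative $L_p$}, arXiv:2609.09339.

\bibitem{DGK} D. Daners, J. Gl\"uck and J. B. Kennedy, \emph{Eventually positive semigroups of linear operators}, J. Math. Anal. Appl. 433 (2016), 1561--1593.

\bibitem{Glueck} J. Gl\"uck, \emph{Towards a Perron--Frobenius theory for eventually positive operators}, J. Math. Anal. Appl. 453 (2017), 317--337.

\bibitem{GVW} G. Greiner, J. Voigt and M. Wolff, \emph{On the spectral bound of the generator of semigroups of positive operators}, J. Operator Theory 5 (1981), 245--256.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. 32 (1939), 115--121.

\bibitem{MS} S. Montgomery-Smith, \emph{Stability and dichotomy of positive semigroups on $L_p$}, Proc. Amer. Math. Soc. 124 (1996), 2433--2437.

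\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{RV} J. Rozendaal and M. Veraar, \emph{Stability theory for semigroups using $(L^p,L^q)$ Fourier multipliers}, J. Funct. Anal. 275 (2018), 2845--2894.

\bibitem{Vogt} H. Vogt, \emph{Stability of uniformly eventually positive $C_0$-semigroups on $L_p$-spaces}, arXiv:2110.02310.

\bibitem{Weis95} L. Weis, \emph{The stability of positive semigroups on $L_p$ spaces}, Proc. Amer. Math. Soc. 123 (1995), 3089--3094.

\bibitem{Weis98} L. Weis, \emph{A short proof for the stability theorem for positive semigroups on $L_p(\mu)$}, Proc. Amer. Math. Soc. 126 (1998), 3253--3256.

\bibitem{Zab} J. Zabczyk, \emph{A note on $C_0$-semigroups}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 23 (1975), 895--898.

\end{thebibliography}

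\end{document}
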